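\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\PQ}{P^Q_{N,\gamma}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
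\numberwithin{equation}{section}

\title[Eigenvector localization for noisy Toeplitz matrices]{A short proof of eigenvector localization for noisy banded Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basak, Vogel and Zeitouni proved that most eigenvectors of a non-Hermitian banded $N\times N$ Toeplitz matrix, perturbed by noise of size $N^{-\gamma}$ with $\gamma>1$, localize at scale $N/\log N$. We give a short, self-contained proof of their theorem under the same hypotheses, and also of their theorem on the location of the eigenvalues. A Wiener--Hopf factorization turns the eigenvalue equation into a first order recursion. In a norm generated by finite geometric progressions, the noise is a small perturbation of this recursion, on one event that does not involve the spectral parameter. Solving the recursion from one end separates the eigenvalues from the symbol curve. Solving it from the other end gives the eigenvectors.
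\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{The setting}
A very small perturbation can move the eigenvalues of a non-normal matrix a long way, and banded Toeplitz matrices are a standard example \cite{TE}. Once polynomially small noise is added, almost all of their eigenvalues lie near the curve traced by the symbol \cite{DH,BPZ,SV,OW}. The remaining outliers are described in \cite{BZ,BCC}.

The eigenvectors were studied by Basak, Vogel and Zeitouni \cite{BVZ}. They showed that a typical eigenvector lives on about $N/\log N$ sites at one end of $[1,N]$, and that the winding number of the curve around the eigenvalue determines which end. Their paper is about 130 pages long.

\emph{The purpose of this note is to derive the full theorem from a first order recursion and elementary estimates on the noise.}

\subsection{The results}
Let $p(\zeta)=\sum_{|j|\le m}a_j\zeta^{-j}$ be a non-constant Laurent polynomial, and put $a_j=0$ for $|j|>m$. The coefficients $a_{\pm m}$ may vanish, so triangular matrices are included. We consider
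\[
P_N=(a_{i-j})_{i,j=1}^N,\qquad \PQ=P_N+N^{-\gamma}Q,\qquad \gamma>1,
\]
where $Q=Q_N$ is a random $N\times N$ matrix. The three assumptions below are those of \cite{BVZ}.

\begin{assu}\label{as:mom}
The entries of $Q$ are independent and centered, and $\sup_{N,i,j}\E|Q_{ij}|^{2h}<\infty$ for each $h\in\N$.
\end{assu}

\begin{assu}\label{as:anti}
There are $\eta_0\in(0,1]$ and $C_Q<\infty$ such that $\prob(|Q_{ij}-a|\le t)\le C_Qt^{1+\eta_0}$ for all $N,i,j$, all $a\in\C$ and all $t>0$.
\end{assu}

Requiring this bound only for small $t$ changes nothing but $C_Q$. Let $g=\gcd\{|j|:j\ne0,\ a_j\ne0\}$, and define the Laurent polynomial $q$ by $p(\zeta)=q(\zeta^g)$.

\begin{defn}[Bad points]
Let $\cB_1$ be the set of values that $q$ takes at two or more points of the unit circle $S^1$. Let $\cB_2$ be the finite set of $z$ for which $p-z$ has a multiple zero. Put $\cB_p=\cB_1\cup\cB_2$ and $\cG_{p,\vep}=\{z\in p(S^1):\dist(z,\cB_p)\ge\vep\}$.
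\end{defn}

\begin{assu}\label{as:symbol}
The set $\cB_1$ is finite.
\end{assu}

Let $d(z)$ be the winding number of $p(S^1)$ around $z$. Throughout,
\[
L=N/\log N .
\]
The relevant regions are
\begin{align*}
\Omega^+(\vep,C,N)&=\{z:\dist(z,\cG_{p,\vep})<C/L\},\\
\Omega(\vep,C,N)&=\{z:1/(CL)<\dist(z,\cG_{p,\vep})<C/L,\ d(z)\ne0\}.
\end{align*}
The first result is \cite[Theorem 1.5]{BVZ}.

\begin{thm}\label{thm:loc}
Under Assumptions \ref{as:mom}, \ref{as:anti} and \ref{as:symbol}, for all $\gamma>1$ and $\mu>0$ there are $\vep,C>0$, depending only on $p,\gamma,\mu$, such that with probability tending to one at least $(1-\mu)N$ eigenvalues of $\PQ$ lie in $\Omega(\vep,C,N)$.
\end{thm}

By an \emph{eigenpair} $(\hat z,v)$ we mean a solution of $\PQ v=\hat zv$ with $\|v\|=1$. Let $W_z$ be the span of $|d(z)|$ orthonormal eigenvectors of $(P_N-z)^*(P_N-z)$ belonging to its $|d(z)|$ smallest eigenvalues. Given an eigenpair, we write $d=d(\hat z)$ and let $w$ be the orthogonal projection of $v$ onto $W_{\hat z}$, rescaled to norm one. That $w$ is well defined is part of the main theorem.

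\begin{thm}\label{thm:main}
Let Assumptions \ref{as:mom}, \ref{as:anti} and \ref{as:symbol} hold, and let $\gamma>1$ and $\vep,C>0$ be arbitrary.

1. For each $\kappa\in(0,\gamma-1)$ there is $c>0$ such that, with probability tending to one, every eigenpair with $\hat z\in\Omega^+(\vep,C,N)$ satisfies
\begin{gather}
\dist(\hat z,p(S^1))\ge c/L,\qquad d\ne0,\label{eq:main0}\\
\|v-w\|\le N^{-\kappa}/c,\label{eq:main1}
\end{gather}
and, for all $\ell\in[1,N]$,
\begin{equation}\label{eq:main2}
\begin{array}{ll}
\|w\|_{\ell^2([\ell,N])}\le e^{-\kappa\ell/L}/c&\text{if }d>0,\\[2pt]
\|w\|_{\ell^2([1,N-\ell])}\le e^{-\kappa\ell/L}/c&\text{if }d<0.
\end{array}
\end{equation}

2. Let $c_0\in(0,1)$ satisfy $c_0>3-2\gamma$, for instance $c_0=1/\gamma$. For all $C_0,\widetilde C_0,\eta>0$ there is $c_1>0$ such that, for all large $N$ and every deterministic $z_0\in\Omega^+(\vep,C,N)$, the following holds with probability at least $1-\eta$. For every eigenpair with $\hat z\in D(z_0,C_0/L)$, and all integers $0<\ell\le\ell'\le\widetilde C_0L$ with $\ell'-\ell>N^{c_0}$,
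\begin{equation}\label{eq:main3}
\begin{array}{ll}
\|w\|^2_{\ell^2([\ell,\ell'])}\ge c_1(\ell'-\ell)/L&\text{if }d>0,\\[2pt]
\|w\|^2_{\ell^2([N-\ell',N-\ell])}\ge c_1(\ell'-\ell)/L&\text{if }d<0.
\end{array}
\end{equation}
Moreover, for all $c'\in[2N^{c_0}/L,\widetilde C_0]$, and hence for each fixed $c'\in(0,\widetilde C_0]$ once $N$ is large,
\begin{equation}\label{eq:main4}
\begin{array}{ll}
\|v\|^2_{\ell^2([1,c'L])}\ge c'c_1/2&\text{if }d>0,\\[2pt]
\|v\|^2_{\ell^2([N-c'L,N])}\ge c'c_1/2&\text{if }d<0.
\end{array}
\end{equation}
\end{thm}

This contains \cite[Theorem 1.6]{BVZ}. That statement concerns the smaller set $\Omega(\vep,C,N)$, with $\vep,C$ taken from Theorem \ref{thm:loc}. It has $o(1)$ in \eqref{eq:main1} and an unspecified rate in \eqref{eq:main2}. It asks for an exponent $c_0(\gamma)$ that tends to $1$ as $\gamma\to1$ and to $0$ as $\gamma\to\infty$, and $1/\gamma$ is one.

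\subsection{Connection to earlier work}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{BVZ}, which is also the one outlined in the survey \cite{Ba}. It treats eigenvalues and eigenvectors by different methods. The eigenvalues are separated from the curve by expanding the determinant in the entries of $Q$ and bounding Toeplitz minors through skew Schur polynomials. The eigenvectors come from a Grushin problem, which needs two gaps in the singular values of $P_N-z$, a least singular value theorem of Tao and Vu, and a chaining argument. Here a single estimate, Proposition \ref{prop:eig}, serves both purposes, and none of these tools is used. The main new step is to measure vectors in the norms of Section \ref{sec:geom}.

Several ideas are taken from \cite{BVZ}, and are proved here in the form we need. The threshold $\gamma>1$ comes there too from a trace norm bound of order $N\log N$ (Section 10 of that paper). So do the cutoff of half-line solutions near the far end (Section 9), the small random matrix obtained by pairing $Q$ with the rapidly decaying modes (Section 11), and the use of the exponent $1+\eta_0$ to cover a curve (Section 6).

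The other ingredients are classical. For Wiener--Hopf factorization see \cite{BG}. The norm $\|\cdot\|_\sharp$ is an atomic norm, as in \cite{CRPW}. The halving in Lemma \ref{lem:halve} is the Rademacher--Menshov device, compare \cite{KP}. Lemma \ref{lem:smin} is the usual distance argument \cite{RV,BC}. The eigenvalue count in Section \ref{sec:loc} follows the comparison of log-determinants under low rank perturbations of O'Rourke and Wood \cite{OW}. Comparisons with circulant matrices also appear in \cite{SV,BCC}.

\subsection{Structure of the paper}
Section \ref{sec:geom} introduces the norms and estimates the noise, and Section \ref{sec:outline} outlines the argument. Section \ref{sec:toep} solves the equation $(P_N-z)x=f$, and Section \ref{sec:sep} applies the solution to eigenpairs. Theorem \ref{thm:loc} is proved in Section \ref{sec:loc}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, which does not use Section \ref{sec:loc}.

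\subsection{Notation}
We work in $\ell^2(\N)$, $\N=\{1,2,\dots\}$, with basis $(e_n)$ and norm $\|\cdot\|$, and abbreviate $\|x\|_{\ell^2(I)}$ to $\|x\|_I$. The space $\C^n$ consists of the sequences supported in $[1,n]$, and $\Pi$ is the orthogonal projection onto $\C^N$. Matrices are extended by zero, so $Q=\Pi Q\Pi$. The left shift is $(Sx)_n=x_{n+1}$. Its adjoint $S^*$ is the right shift, and $SS^*=1$. We write $V^t$ for the transpose, $s_{\min}$ for the least singular value, and $D(z,r)$ for an open disc.

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on fixed parameters, but not on $N$, $z$ or the vectors involved. We always take $N$ large. We fix $\kappa\in(0,\gamma-1)$ and put
\[
\sigma=(\gamma-1-\kappa)/3>0 .
\]

\section{Geometric vectors and the noise}\label{sec:geom}

Call a vector \emph{geometric} if it is a scalar multiple of $\sum_{j=0}^{J}\theta^je_{n+gj}$ for some $n\ge1$, $J\ge0$ and $\theta\in\C\setminus\{0\}$. For vectors $x,f$ and matrices $V$ with finitely many nonzero entries, define
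\begin{align*}
\|x\|_\sharp&=\inf\Big\{\sum\|x^{(i)}\|:\ x=\sum x^{(i)},\ x^{(i)}\text{ geometric}\Big\},\\
\|f\|_\flat&=\sup\big\{|x^*f|:\ x\text{ geometric},\ \|x\|\le1\big\},\\
\|V\|_\sharp&=\inf\Big\{\sum\|x^{(i)}\|\,\|y^{(i)}\|:\ V=\sum x^{(i)}y^{(i)*},\ x^{(i)},y^{(i)}\text{ geometric}\Big\},
\end{align*}
where the sums are finite. Each $e_n$ is geometric, so these norms are finite, and
\begin{equation}\label{eq:norms}
\|x\|_\infty\le\|x\|_\flat\le\|x\|\le\|x\|_\sharp,\qquad
\|Vf\|_\sharp\le\|V\|_\sharp\|f\|_\flat,\qquad \|V^t\|_\sharp=\|V\|_\sharp .
\end{equation}
The operators $S$, $S^*$ and $\Pi$ map geometric vectors to geometric vectors without increasing their length. \emph{They are therefore contractions in all three norms} (for matrices, under multiplication on either side).

\begin{lem}\label{lem:halve}
For $\theta\ne0$ and $M\ge2$, let $V_\theta$ be the upper left $M\times M$ block of the matrix $\sum_{j\ge0}\theta^jS^{*gj}$. Then
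\[
\|V_\theta\|_\sharp\lesssim \max(1,|\theta|^{M/g})\,M\log M .
\]
\end{lem}

\begin{proof}
The matrix $V_\theta$ is a direct sum, over the residue classes modulo $g$, of triangular matrices $(\theta^{i-j}\mathbf 1_{i\ge j})$. Their entries are bounded by $\Theta=\max(1,|\theta|^{M/g})$. Take one of them, of size $n$, and cut its index set into two consecutive halves. The block below the diagonal equals $xy^*$ with $x,y$ geometric. The product $\|x\|\|y\|$ is the Hilbert--Schmidt norm of this block, so it is at most $n\Theta$. Repeat with the two diagonal blocks. Each round costs at most $n\Theta$ in total. After $\lceil\log_2n\rceil$ rounds only the diagonal is left, and it costs $n$.
\end{proof}

\begin{lem}\label{lem:noise}
Let $\cE$ be the event that $|x^*Qy|\le N^\sigma\|x\|\|y\|$ for all geometric $x,y$. Then $\prob(\cE)\to1$, and on $\cE$
\begin{equation}\label{eq:noise}
\|Qx\|_\flat\le N^\sigma\|x\|_\sharp\qquad\text{for all }x\in\C^N .
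\end{equation}
\end{lem}

\begin{proof}
The Marcinkiewicz--Zygmund inequality \cite{MZ} states that $\E|\sum X_i|^{2h}\le C_h\E(\sum|X_i|^2)^h$ for independent centered $X_i$ and $h\in\N$. Together with Jensen's inequality, it gives $\E|x^*Qy|^{2h}\le C_h'$ for deterministic unit vectors $x,y$. So $\prob(|x^*Qy|>N^\sigma/2)$ decays faster than any power of $N$, uniformly in $x,y$.

Up to a phase, a geometric unit vector in $\C^N$ is determined by its support and its ratio $\theta$. Reading the vector from the appropriate end, we may take $|\theta|\le1$, and the vector is then an $O(N^2)$-Lipschitz function of $\theta$. Hence, up to phases, these vectors have an $N^{-2}$-net with $N^{O(1)}$ elements. With probability tending to one, $|x^*Qy|\le N^\sigma/2$ for all pairs from the net, and $\|Q\|\le\|Q\|_{\rm HS}\le N^{3/2}$. These two bounds imply $\cE$. Finally, \eqref{eq:noise} follows from the definitions of the norms.
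\end{proof}

Assumption \ref{as:anti} enters only through the next lemma.

\begin{lem}\label{lem:smin}
If $X$ is an $n\times n$ submatrix of $Q$ and $Z$ is deterministic, then $\prob(s_{\min}(X+Z)\le t)\le C_Q\,n(nt)^{1+\eta_0}$.
\end{lem}

\begin{proof}
Every unit vector in $\C^n$ has a coordinate of modulus at least $n^{-1/2}$. So if $s_{\min}(X+Z)\le t$, some column of $X+Z$ is within $\sqrt n\,t$ of the span of the others. Fix its index $j$ and condition on the other columns. Choose a unit vector $y$ orthogonal to them and an index $i$ with $|y_i|\ge n^{-1/2}$. Given all entries but $X_{ij}$, the inequality $|y^*(X+Z)e_j|\le\sqrt n\,t$ confines $X_{ij}$ to a disc of radius $nt$. Now sum over $j$.
\end{proof}

\section{Structure of the proof of Theorem \ref{thm:main}}\label{sec:outline}

This section is for orientation only. For the Jordan block, $p(\zeta)=\zeta$, an eigenpair $(z,v)$ satisfies
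\[
v_{n+1}=zv_n+f_n\quad(1\le n\le N),\qquad v_{N+1}=0,\qquad f=-N^{-\gamma}Qv .
\]
Let $|z|$ be close to $1$. Solving from the right end gives $v=-z^{-1}V_{1/z}^tf$. By Lemmas \ref{lem:halve} and \ref{lem:noise},
\[
\|v\|_\sharp\lesssim\max(1,|z|^{-N})\,N^{1+\sigma-\gamma}\log N\,\|v\|_\sharp,
\]
which forces $|z|^N\le N^{-\kappa}$. Solving from the left end, the same two lemmas show that $v$ is within $O(N^{-\kappa})$ of a multiple of $(z^n)$. This is the localization.

A general symbol reduces to the same recursion, except for $k$ additional modes that decay at a fixed rate. The right end imposes $k$ additional equations. They involve a $k\times k$ random matrix $Y(z)$, whose invertibility prevents an eigenvector from being made of the fast modes alone. This one fact completes both the separation \eqref{eq:main0} and the lower bound \eqref{eq:main3}.

\section{Analysis of Toeplitz matrices}\label{sec:toep}

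\subsection{Factorization of the symbol}

\begin{lem}\label{lem:factor}
Let $z_*\in p(S^1)\setminus\cB_p$. There are a closed disc $U$ centered at $z_*$, a number $\rho\in(0,1)$ and a multiple $k$ of $g$, with $|k|\le m$, such that for $z\in U$
\begin{equation}\label{eq:factor}
p(\zeta)-z=\beta(\zeta)\,(\zeta^g-\xi)\,\zeta^k\,\alpha(1/\zeta).
\end{equation}
Here the number $\xi\ne0$ and the polynomials $\alpha,\beta$, of degree at most $2m$, depend holomorphically on $z$ in a neighborhood of $U$. We have $\alpha(0)=1$, and $\alpha,\beta$ have no zeros in $|\zeta|\le1/\rho$. Moreover,
\begin{equation}\label{eq:wind}
\dist(z,p(S^1))\asymp\big|1-|\xi|\big|,\qquad
d(z)=\begin{cases}k+g&\text{if }|\xi|<1,\\ k&\text{if }|\xi|>1.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Since $z_*\notin\cB_p$, the function $q-z_*$ has exactly one zero $\xi_*$ on $S^1$, and it is simple. Let $\xi(z)$ be the local inverse of $q$ with $\xi(z_*)=\xi_*$. Choose $\rho$ so that the $g$-th roots of $\xi_*$ are the only zeros of $p-z_*$ in $\rho\le|\zeta|\le1/\rho$.

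By Rouch\'e's theorem, for $z$ near $z_*$ the zeros of the polynomial $\zeta^m(p(\zeta)-z)$ in this annulus are the $g$-th roots of $\xi(z)$, and the number $m+k$ of its zeros $\zeta_j$ in $|\zeta|<\rho$ is constant. Put $\alpha(t)=\prod_j(1-\zeta_jt)$ and define $\beta$ by \eqref{eq:factor}. The power sums of the $\zeta_j$ are contour integrals over $|\zeta|=\rho$. So $\alpha$ is holomorphic in $z$, and by polynomial division so is $\beta$.

On $S^1$ we have $|p(\zeta)-z|\asymp|\zeta^g-\xi|$. This and the argument principle give \eqref{eq:wind}. Since $p(\zeta)=q(\zeta^g)$, every winding number is a multiple of $g$, and hence so is $k$.
\end{proof}

The reflection $n\mapsto N+1-n$ replaces $p(\zeta)$ by $p(1/\zeta)$ and preserves our assumptions, the curve and the bad points. It changes the sign of $d$, and so replaces $k$ by $-k-g$. One of these two multiples of $g$ is nonnegative. \emph{When working in a disc $U$, we reflect if necessary and assume $k\ge0$.}

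Fix $K>\kappa$, put $r=r(z)=|\xi|^{1/g}$, and define a tube and its inner part by
\[
\cT=\{z\in U:N^{-K}\le r^N\le N^K\},\qquad \cT^-=\{z\in\cT:r^N\le N^{-\kappa}\}.
\]
On $\cT^-$ we have $e^{-K/L}\le r\le e^{-\kappa/L}$, so $1-|\xi|\asymp1/L$ and $d(z)=k+g>0$.

\begin{rem}\label{rem:cover}
The compact set $\cG_{p,\vep}$ is covered by finitely many of the discs $U$, even after their radii are halved. Given $C$ and $C_0$, \eqref{eq:wind} then provides a $K$ such that, for large $N$, each disc $D(z_0,(C_0+1)/L)$ with $z_0\in\Omega^+(\vep,C,N)$ lies in one of the finitely many corresponding tubes. It is therefore enough to work in a single tube.
\end{rem}

Let $T=(a_{i-j})_{i,j\ge1}$, so that $P_N=\Pi T\Pi$. The Toeplitz operator with symbol $\zeta^{i-j}$ is $S^iS^{*j}$, so \eqref{eq:factor} gives
\begin{equation}\label{eq:WH}
T-z=\beta(S)\,(S^g-\xi)S^k\,\alpha(S^*).
\end{equation}
Write
\[
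B=\alpha(S^*)^{-1}=\sum_{j\ge0}b_jS^{*j},\qquad b_0=1,\qquad |b_j|+|\partial_zb_j|\lesssim\rho^j,
\]
where the bound is Cauchy's estimate. Likewise $\beta(S)^{-1}$ is a power series in $S$ with coefficients $O(\rho^j)$. Thus both operators are bounded on $\ell^2$ and $\ell^\infty$. By Section \ref{sec:geom}, $\Pi B$ is bounded in $\|\cdot\|_\sharp$ and $\beta(S)^{-1}$ is bounded in $\|\cdot\|_\flat$.

\subsection{Fast and slow modes}
For $z\in\cT$ put
\[
\cS_z=\begin{cases}\ker(S^g-\xi)&\text{if }z\in\cT^-,\\ \{0\}&\text{otherwise},\end{cases}
\qquad
\cK_z=\{B(y+s):y\in\C^k,\ s\in\cS_z\}.
\]
We call $By$ the fast part and $Bs$ the slow part. When $|\xi|<1$, the space $\ker(S^g-\xi)$ has the orthogonal basis
\begin{equation}\label{eq:basis}
s^{(i)}=\sum_{j\ge0}\xi^je_{i+gj},\qquad \|s^{(i)}\|^2=(1-|\xi|^2)^{-1},\qquad 1\le i\le g .
\end{equation}

\begin{lem}\label{lem:modes}
Let $z\in\cT$ and $u=B(y+s)\in\cK_z$. Then
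\begin{equation}\label{eq:equiv}
\|\Pi u\|_\sharp\asymp\|\Pi u\|\asymp\|u\|\asymp\|y\|+\|s\|.
\end{equation}
If $z\in\cT^-$, then $\cK_z=\ker(T-z)$, this space has dimension $d(z)$, and for each fixed $\widetilde C$
\begin{align}
\|u\|_{[\ell,\infty)}&\lesssim e^{-\kappa\ell/L}\|u\|&&(\ell\ge1),\label{eq:tail}\\
\|u\|^2_{[\ell,\ell']}&\gtrsim\|s\|^2(\ell'-\ell)/L&&(\ell\ge1,\ \ell+8m\le\ell'\le\widetilde CL).\label{eq:window}
\end{align}
\end{lem}

\begin{proof}
The operator $S^k$ has kernel $\C^k$ and acts on $\cS_z$ as the scalar $\xi^{k/g}$. Hence $\|y+s\|\asymp\|y\|+\|s\|$. As $B$ and $B^{-1}$ are bounded, this gives the last relation in \eqref{eq:equiv}.

Let $z\in\cT^-$. The same two properties of $S^k$ show that $\ker((S^g-\xi)S^k)=\C^k\oplus\cS_z$. By \eqref{eq:WH}, $\cK_z=\ker(T-z)$, of dimension $k+g$. By \eqref{eq:basis},
\begin{equation}\label{eq:block}
\|s\|^2_{[gj+1,gj+g]}=(1-|\xi|^2)\,r^{2gj}\,\|s\|^2,\qquad j\ge0 .
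\end{equation}
So $\|y+s\|_{[\ell,\infty)}\lesssim r^\ell\|u\|$ for all $\ell\in\Z$. Therefore $\|u\|_{[\ell,\infty)}\lesssim\sum_j\rho^jr^{\ell-j}\|u\|\lesssim r^\ell\|u\|$, which gives \eqref{eq:tail}. Next, $\alpha(S^*)u=y+s$ and $\deg\alpha\le2m$, so $\|u\|_{[\ell,\ell']}\gtrsim\|s\|_{[\ell+2m,\ell']}$. The last interval contains at least $(\ell'-\ell)/(2g)$ of the blocks in \eqref{eq:block}, and each of them contributes $\gtrsim\|s\|^2/L$. This gives \eqref{eq:window}.

For every $z\in\cT$ we now have $\|u-\Pi u\|\le\|u\|/2$. This follows from \eqref{eq:tail} if $z\in\cT^-$, and from the decay of the $b_j$ if $s=0$. Finally, the vectors $e_1,\dots,e_k$ and $\Pi s^{(i)}$ are geometric, so $\|\Pi u\|_\sharp=\|\Pi B(y+\Pi s)\|_\sharp\lesssim\|y\|+\|s\|$. With \eqref{eq:norms}, this completes \eqref{eq:equiv}.
\end{proof}

\subsection{The equation $(P_N-z)x=f$}
Define
\[
\Gamma f=\big((Bf)_n\big)_{N-k<n\le N},\qquad\text{so that}\qquad\|\Gamma f\|\lesssim\|f\|_\infty\le\|f\|_\flat .
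\]
The next lemma lets us pass from $P_N$ to $T$, and it also gives the $k$ equations at the right end.

\begin{lem}\label{lem:end}
Let $z\in U$, $x\in\C^N$ and $f=(P_N-z)x$. Write $(T-z)x=f+h$, so that $h$ is supported in $[N+1,N+m]$. Then
\[
\|\Gamma f\|\lesssim\rho^N\|x\|,\qquad \|h\|\lesssim\|f\|_\infty+\rho^N\|x\|.
\]
\end{lem}

\begin{proof}
The sequences $S^iS^{*j}x$ and $S^{*j}S^ix$ agree at all indices $n>j$. So moving $\alpha(S^*)$ to the left in \eqref{eq:WH} gives
\[
f+h=\alpha(S^*)\beta(S)(S^g-\xi)S^kx+f^0,\qquad f^0\in\C^{2m},\quad\|f^0\|\lesssim\|x\|.
\]
Apply $B$. Since $\beta(S)(S^g-\xi)S^kx$ vanishes at indices $n>N-k$,
\[
|(Bf)_n+(Bh)_n|=|(Bf^0)_n|\lesssim\rho^N\|x\|\qquad(n>N-k).
\]
As $B$ is lower triangular, $Bh$ vanishes on $[1,N]$, and the first bound follows. The indices $n>N$ give $\|Bh\|_\infty\lesssim\|f\|_\infty+\rho^N\|x\|$. The second bound follows because $h=\alpha(S^*)Bh$ has at most $m$ nonzero entries.
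\end{proof}

Put $\Lambda_z=1$ for $z\in\cT^-$ and $\Lambda_z=N^\kappa$ for $z\in\cT\setminus\cT^-$.

\begin{prop}\label{prop:solve}
Let $z\in\cT$, $x\in\C^N$ and $f=(P_N-z)x$. There is $u\in\cK_z$ such that
\begin{equation}\label{eq:sharp}
\|x-\Pi u\|_\sharp\lesssim\Lambda_z\,N\log N\,\big(\|f\|_\flat+\rho^N\|x\|\big).
\end{equation}
If $z\in\cT^-$, then also
\begin{equation}\label{eq:l2}
\|x-u\|\lesssim L\big(\|f\|+\rho^N\|x\|\big).
\end{equation}
\end{prop}

\begin{proof}
Let $M=N+2m$. The vectors $x'=\alpha(S^*)x$ and $\phi=\beta(S)^{-1}(f+h)$ lie in $\C^M$, and \eqref{eq:WH} becomes the recursion
\begin{equation}\label{eq:rec}
(S^g-\xi)S^kx'=\phi .
\end{equation}
By Lemma \ref{lem:end} and \eqref{eq:norms}, $\|\phi\|_\flat\lesssim\|f\|_\flat+\rho^N\|x\|$ and $\|\phi\|\lesssim\|f\|+\rho^N\|x\|$.

If $z\notin\cT^-$, we solve \eqref{eq:rec} from the right. On $\C^M$ the shift $S$ is nilpotent and $(S^g-\xi)^{-1}=-\xi^{-1}V_{1/\xi}^t$. Let $y=x'-S^{*k}S^kx'\in\C^k$ and $u=By$. Then
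\[
x-\Pi u=-\xi^{-1}\,\Pi BS^{*k}V_{1/\xi}^t\phi .
\]
Since $|\xi|^{-M/g}=r^{-M}\lesssim N^\kappa$, Lemma \ref{lem:halve} and \eqref{eq:norms} give \eqref{eq:sharp}.

If $z\in\cT^-$, we solve \eqref{eq:rec} from the left. The operator $S^{*(k+g)}(1-\xi S^{*g})^{-1}$ is a right inverse of $(S^g-\xi)S^k$, of norm at most $(1-|\xi|)^{-1}\lesssim L$. So
\[
u=x-BS^{*(k+g)}(1-\xi S^{*g})^{-1}\phi
\]
lies in $\ker(T-z)=\cK_z$ and satisfies \eqref{eq:l2}. All operators in this formula are lower triangular, so
\begin{equation}\label{eq:forward}
x-\Pi u=\Pi BS^{*(k+g)}V_\xi\phi .
\end{equation}
Lemma \ref{lem:halve} again gives \eqref{eq:sharp}.
\end{proof}

\section{Separation of the eigenvalues from the curve}\label{sec:sep}

Let $Y(z)$ be the restriction of $\Gamma QB$ to $\C^k$. It is the $k\times k$ matrix with entries
\begin{equation}\label{eq:Y}
Y_{ij}(z)=\sum_{n\le i,\ n'\ge j}b_{i-n}\,Q_{nn'}\,b_{n'-j},\qquad N-k<i\le N,\quad1\le j\le k .
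\end{equation}
The following proposition is the core of the proof.

\begin{prop}\label{prop:eig}
On the event $\cE$, for every eigenpair $(z,v)$ with $z\in\cT$ there is $u=B(y+s)\in\cK_z$ such that
\begin{equation}\label{eq:constraint}
\|y\|+\|s\|\asymp1,\qquad\|Y(z)y+\Gamma QBs\|\lesssim N^{-\sigma}\log N .
\end{equation}
If $z\in\cT^-$, then also $\|v-u\|\lesssim N^{-\kappa}$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:solve} with $x=v$ and $f=-N^{-\gamma}Qv$. By \eqref{eq:noise},
\[
\|v-\Pi u\|_\sharp\lesssim\tau\|v\|_\sharp,\qquad\tau=\Lambda_zN^{1+\sigma-\gamma}\log N=\Lambda_zN^{-\kappa-2\sigma}\log N=o(1).
\]
By \eqref{eq:equiv} and \eqref{eq:norms},
\[
\|v\|_\sharp\lesssim\|\Pi u\|+\|v-\Pi u\|_\sharp\le1+2\|v-\Pi u\|_\sharp\lesssim1+\tau\|v\|_\sharp .
\]
Hence $\|v\|_\sharp\lesssim1$ and $\|v-\Pi u\|_\sharp\lesssim\tau$. In particular $\|y\|+\|s\|\asymp\|\Pi u\|\asymp1$. By Lemma \ref{lem:end} and \eqref{eq:noise},
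\[
\|\Gamma Qu\|\le\|\Gamma Qv\|+\|\Gamma Q(v-\Pi u)\|\lesssim N^\gamma\rho^N+N^\sigma\tau,
\]
which gives \eqref{eq:constraint}. If $z\in\cT^-$, then $\tau\le N^{-\kappa}$, and $\|u-\Pi u\|\lesssim N^{-\kappa}$ by \eqref{eq:tail}.
\end{proof}

\begin{lem}\label{lem:Y}
If $k\ge1$, then uniformly in $t\in(0,1)$,
\[
\limsup_{N\to\infty}\prob\Big(\inf_{z\in\cT}s_{\min}(Y(z))<t\Big)\lesssim t^{\eta_0/2}.
\]
\end{lem}

\begin{proof}
Let $X$ be the lower left $k\times k$ block of $Q$, and let $B_k$ be the upper left $k\times k$ block of $B$. By \eqref{eq:Y}, $Y(z)=B_k(X+Z)B_k$ with $Z$ independent of $X$. Since $\|B_k^{-1}\|\lesssim1$, Lemma \ref{lem:smin} gives $\prob(s_{\min}(Y(z))\le2t)\lesssim t^{1+\eta_0}$ for each $z\in U$.

Again by \eqref{eq:Y}, the Lipschitz constant of $Y$ on $U$ is $\lesssim\sum_{n,n'}\rho^{N-n+n'}|Q_{nn'}|$, which has bounded expectation. Put $\delta=t^{1+\eta_0/2}$. For large $N$ the tube lies within $\delta$ of the rectifiable curve $p(S^1)$, so it has a $\delta$-net of $O(1/\delta)$ points. If $s_{\min}(Y)>2t$ on the net and the Lipschitz constant is at most $t/\delta$, then $s_{\min}(Y)\ge t$ on $\cT$. The probability that one of these conditions fails is $\lesssim t^{1+\eta_0}/\delta+\delta/t=2t^{\eta_0/2}$.
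\end{proof}

\begin{prop}\label{prop:sep}
With probability tending to one, every eigenvalue of $\PQ$ in $\cT$ lies in $\cT^-$. Consequently, for some $c>0$ and with probability tending to one, \eqref{eq:main0} holds for all eigenvalues in $\Omega^+(\vep,C,N)$.
\end{prop}

\begin{proof}
Suppose that $\cE$ occurs and that $z\in\cT\setminus\cT^-$ is an eigenvalue. Then $s=0$ in Proposition \ref{prop:eig}, so $\|y\|\asymp1$. This is impossible if $k=0$. If $k\ge1$, it gives $s_{\min}(Y(z))\lesssim N^{-\sigma}\log N$. By Lemma \ref{lem:Y}, the probability that this happens somewhere in $\cT$ tends to zero. The second assertion follows from Remark \ref{rem:cover} and \eqref{eq:wind}.
\end{proof}

\section{Location of the bulk of the eigenvalues}\label{sec:loc}

This section is needed only for Theorem \ref{thm:loc}. Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $\PQ$, and let $\nu$ be the image under $p$ of the uniform probability measure on $S^1$.

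\begin{lem}\label{lem:count}
Let $\psi=\psi_N$ be deterministic smooth functions supported in the interior of $U$. With probability tending to one,
\[
\Big|\sum_i\psi(\lambda_i)-N\int\psi\,d\nu\Big|\lesssim\|\Delta\psi\|_{L^1}\log N,
\]
where the constant depends only on $p$, $U$ and $\gamma$.
\end{lem}

\begin{proof}
By \eqref{eq:factor} and Jensen's formula, $\Phi(z):=\int\log|z'-z|\,d\nu(z')=\log|\beta(0)|+\log^+|\xi|$. By Green's formula, the difference to be estimated is $\frac1{2\pi}\int F\Delta\psi$, where
\[
F(z)=\log|\det(\PQ-z)|-N\Phi(z).
\]
On $\C^N$, let $J=\Pi S\Pi$ and let $R=J+J^{*(N-1)}$ be the cyclic shift. Put
\[
A=\begin{cases}\beta(J)\,(J^g-\xi)R^k\,\alpha(J^*)&\text{if }|\xi|\ge1,\\
\beta(J)\,(1-\xi J^{*g})R^{k+g}\,\alpha(J^*)&\text{if }|\xi|<1.\end{cases}
\]
Then $|\det A|=e^{N\Phi(z)}$. Replacing $J,J^*$ by $R,R^{-1}$ turns both $A$ and $P_N-z$ into $p(R)-z$. So $A-(P_N-z)$ has bounded rank and bounded norm. The factors of $A$ that involve $\xi$ have inverses $-\xi^{-1}V_{1/\xi}^t$ and $V_\xi$, with $M=N$, and $R^{-j}=J^{*j}+J^{N-j}$ for $0\le j\le N$. Lemma \ref{lem:halve} therefore gives $\|A^{-1}\|_\sharp\lesssim N\log N$.

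Work on $\cE$ and put $H=N^{-\gamma}A^{-1}Q$. Expanding $A^{-1}$ into geometric rank one matrices shows that $\|Hx\|_\sharp\le\frac12\|x\|_\sharp$ and $|\tr H^j|\le2^{-j}$ for all $j\ge1$. By the power series for $(1+H)^{-1}$ and $\log\det(1+H)$, the matrix $A'=A+N^{-\gamma}Q=A(1+H)$ satisfies
\[
\|A'^{-1}\|\lesssim N\log N,\qquad\big|\log|\det A'|-N\Phi(z)\big|\le1 .
\]
If $G'$ is invertible and $G-G'$ has rank at most $n$, then $|\det G/\det G'|\le(1+\|G-G'\|\|G'^{-1}\|)^n$. Apply this to $\PQ-z$ and $A'$, in both orders. On $\cE$ we obtain, for all $z\in U$ that are not eigenvalues,
\[
|F(z)|\lesssim\log N+\Xi(z),\qquad\Xi(z)=\log^+\big(N^{-\gamma-3}\|(\PQ-z)^{-1}\|\big).
\]
Lemma \ref{lem:smin} with $X=Q$ gives $\prob(\Xi(z)>t)\le C_Qe^{-t}/N$ for $t\ge0$, so $\E\,\Xi(z)\le C_Q/N$. By Fubini's theorem and Markov's inequality, $\int\Xi|\Delta\psi|\le\|\Delta\psi\|_{L^1}$ with probability tending to one.
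\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
The set $\cB_p$ is finite and $\nu$ has no atoms, so $\nu(\cG_{p,3\vep})\ge1-\mu/2$ for some $\vep>0$. Choose finitely many smooth functions $\varphi_j\ge0$ with $\sum\varphi_j\le1$ everywhere and $\sum\varphi_j=1$ on $\cG_{p,3\vep}$. We take each of them supported in the interior of a disc $U$, at distance at least $2\vep$ from $\cB_p$.

Let $\chi:\R\to[0,1]$ be smooth and supported in $[-1,1]$, with $\chi(0)=1$. For a constant $K'\ge1$, put
\[
\psi_j=\varphi_j\cdot\chi\big(L\log|\xi|/K'\big),
\]
where $\xi$ belongs to the disc of $\varphi_j$. Then $\psi_j=\varphi_j$ on $p(S^1)$. The support of $\psi_j$ lies within $O(K'/L)$ of the curve, and $|\Delta\psi_j|\lesssim(L/K')^2$. So $\|\Delta\psi_j\|_{L^1}\lesssim L/K'$, with a constant independent of $K'$. By Lemma \ref{lem:count}, with probability tending to one,
\[
\sum_i\sum_j\psi_j(\lambda_i)\ge(1-\mu/2)N-O(N/K')\ge(1-\mu)N
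\]
if $K'$ is large enough. Thus at least $(1-\mu)N$ eigenvalues lie in $\Omega^+(\vep,C,N)$ for some $C=O(K')$. By Proposition \ref{prop:sep}, with probability tending to one they all lie in $\Omega(\vep,\max(C,2/c),N)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Singular vectors}

\begin{lem}\label{lem:sing}
If $z\in\cT^-$ and $u\in\cK_z$, then $\dist(u,W_z)\lesssim N^{-\kappa}\|u\|$.
\end{lem}

\begin{proof}
Let $\chi$ be multiplication by $\min(1,(N-n)_+/L)$. For $u\in\cK_z$ we have $\chi u\in\C^N$ and $(P_N-z)\chi u=\Pi(T\chi-\chi T)u$. The cutoff is $1/L$-Lipschitz and equals $1$ on $[1,N-L]$. So \eqref{eq:tail} gives
\[
\|u-\chi u\|\lesssim N^{-\kappa}\|u\|,\qquad
\|(P_N-z)\chi u\|\lesssim L^{-1}\|u\|_{[N-L-m,\infty)}\lesssim L^{-1}N^{-\kappa}\|u\|.
\]
The space $\chi\cK_z$ therefore has dimension $d(z)$. By the min-max principle, the $d(z)$ smallest singular values of $P_N-z$ are $O(L^{-1}N^{-\kappa})$. Now \eqref{eq:l2} gives
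\[
\dist(x,\cK_z)\lesssim N^{-\kappa}\|x\|\qquad\text{for all }x\in W_z .
\]
In particular the orthogonal projection $W_z\to\cK_z$ is injective. It is onto because the dimensions agree. So each $u\in\cK_z$ is the projection of some $x\in W_z$, and $\|x-u\|\lesssim N^{-\kappa}\|x\|\lesssim N^{-\kappa}\|u\|$.
\end{proof}

\subsection{Conclusion of the proof}
By Remark \ref{rem:cover} we may work in one tube $\cT$. If we reflected to obtain $k\ge0$, the statements for $d<0$ follow from those for $d>0$, applied with $\widetilde C_0+1$ in place of $\widetilde C_0$. Indeed, the reflection carries $v$, $W_{\hat z}$ and $w$ to the corresponding objects, and it maps $[1,N-\ell]$, $[N-\ell',N-\ell]$ and $[N-c'L,N]$ to $[\ell+1,N]$, $[\ell+1,\ell'+1]$ and $[1,c'L+1]$.

\medskip
1. Work on the intersection of $\cE$ with the event of Proposition \ref{prop:sep}, which has probability tending to one. Let $(\hat z,v)$ be an eigenpair with $\hat z\in\cT$. Then $\hat z\in\cT^-$, so \eqref{eq:main0} holds and $d>0$. Let $u=B(y+s)$ be given by Proposition \ref{prop:eig}. By Lemma \ref{lem:sing}, $\dist(v,W_{\hat z})\lesssim N^{-\kappa}$. So $w$ is well defined, and
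\begin{equation}\label{eq:close}
\|v-u\|+\|w-u\|\lesssim N^{-\kappa}.
\end{equation}
This proves \eqref{eq:main1}. Since $N^{-\kappa}\le e^{-\kappa\ell/L}$ for $\ell\le N$, \eqref{eq:main2} follows from \eqref{eq:tail} and \eqref{eq:close}.

\medskip
2. The vector $w$ does not depend on $\kappa$, so we may now take $\kappa=(1-c_0)/2$, which lies in $(0,\gamma-1)$. Let $\cT$ be a tube containing $D(z_0,(C_0+1)/L)$, and put $D^-=D(z_0,C_0/L)\cap\cT^-$. On the event of part 1, all eigenvalues in $D(z_0,C_0/L)$ lie in $D^-$. We claim that, outside a further event of probability at most $2\eta/3$, the slow parts of their eigenvectors satisfy
\begin{equation}\label{eq:slow}
\|s\|\ge c_2
\end{equation}
for a constant $c_2=c_2(\eta,C_0)>0$. For $k=0$ this is contained in \eqref{eq:constraint}, so let $k\ge1$.

Since $\xi$ is Lipschitz, there is a fixed $a\in(0,1)$ such that $1-|\xi|\gtrsim1/L$ on the $(a/L)$-neighborhood $D^+$ of $D^-$. The functions $G_i(z)=\Gamma QBs^{(i)}$, $1\le i\le g$, are holomorphic on $D^+$. The entries of $Q$ are independent and centered, with bounded variances, so
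\[
\E\|G_i(z)\|^2\lesssim\|\Gamma\|_{\rm HS}^2\|Bs^{(i)}\|^2\lesssim L\qquad(z\in D^+).
\]
The set $D^+$ has area $O(L^{-2})$. The mean value inequality on discs of radius $a/L$ gives
\[
\E\sup_{D^-}\|G_i\|^2\lesssim L^2\int_{D^+}\E\|G_i\|^2\lesssim L .
\]
On $D^-$ the $s^{(i)}$ are orthogonal, with $\|s^{(i)}\|^2\asymp L$. So by Markov's inequality, with probability at least $1-\eta/3$,
\[
\|\Gamma QBs\|\lesssim\eta^{-1/2}\|s\|\qquad\text{for all }z\in D^-,\ s\in\cS_z .
\]
By Lemma \ref{lem:Y} there is $t=t(\eta)>0$ such that $s_{\min}(Y)\ge t$ on $\cT$ with probability at least $1-\eta/3$. On these two events, \eqref{eq:constraint} yields
\[
t\|y\|\lesssim\eta^{-1/2}\|s\|+N^{-\sigma}\log N,\qquad\|y\|+\|s\|\asymp1,
\]
and \eqref{eq:slow} follows.

Now let $0<\ell\le\ell'\le\widetilde C_0L$ with $\ell'-\ell>N^{c_0}$. By \eqref{eq:window} and \eqref{eq:slow},
\[
\|u\|_{[\ell,\ell']}\gtrsim c_2\sqrt{(\ell'-\ell)/L},\qquad\text{and}\qquad\sqrt{(\ell'-\ell)/L}\ge N^{-\kappa}\sqrt{\log N}.
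\]
So the error in \eqref{eq:close} is negligible, and \eqref{eq:main3} holds for both $w$ and $v$ with some $c_1>0$. Finally, if $2N^{c_0}\le c'L\le\widetilde C_0L$, take $\ell=1$ and $\ell'=\lfloor c'L\rfloor$. Then $\ell'-\ell>c'L/2\ge N^{c_0}$, and the bound for $v$ gives \eqref{eq:main4}. \qed

\begin{rem}[The sup-norm]
Suppose that $|d|=g$ in part 1, that is, $k=0$. The rows of $V_\xi$ are geometric and have length $O(\sqrt N)$. So \eqref{eq:forward} and $\|v\|_\sharp\lesssim1$ give
\[
\|v-\Pi u\|_\infty\lesssim\sqrt N\,\|\phi\|_\flat\lesssim N^{1/2+\sigma-\gamma}=o(N^{-1/2}).
\]
Since $\|\Pi u\|_\infty\asymp\|s\|_\infty\asymp L^{-1/2}$, we get $\|v\|_\infty\asymp\sqrt{\log N/N}$ for every $\gamma>1$. In \cite{BVZ} this was shown for the Jordan block with $\gamma>3/2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} A.~Basak, \emph{Spectral properties of random perturbations of non-normal Toeplitz matrices}, arXiv:2509.13274 (2025).

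\bibitem{BPZ} A.~Basak, E.~Paquette, and O.~Zeitouni, \emph{Spectrum of random perturbations of Toeplitz matrices with finite symbols}, Trans. Amer. Math. Soc. \textbf{373}, 4999--5023 (2020).

\bibitem{BVZ} A.~Basak, M.~Vogel, and O.~Zeitouni, \emph{Localization of eigenvectors of non-Hermitian banded noisy Toeplitz matrices}, Probab. Math. Phys. \textbf{4}(3), 477--607 (2023). Numbering refers to arXiv:2103.17148.

\bibitem{BZ} A.~Basak and O.~Zeitouni, \emph{Outliers of random perturbations of Toeplitz matrices with finite symbols}, Probab. Theory Related Fields \textbf{178}, 771--826 (2020).

\bibitem{BCC} C.~Bordenave, M.~Capitaine, and F.~Chapon, \emph{Outliers of perturbations of banded Toeplitz matrices}, arXiv:2410.16439 (2024).

\bibitem{BC} C.~Bordenave and D.~Chafa\"{\i}, \emph{Around the circular law}, Probab. Surv. \textbf{9}, 1--89 (2012).

\bibitem{BG} A.~B\"ottcher and S.~M.~Grudsky, \emph{Spectral Properties of Banded Toeplitz Matrices}, SIAM (2005).

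\bibitem{CRPW} V.~Chandrasekaran, B.~Recht, P.~A.~Parrilo, and A.~S.~Willsky, \emph{The convex geometry of linear inverse problems}, Found. Comput. Math. \textbf{12}, 805--849 (2012).

\bibitem{DH} E.~B.~Davies and M.~Hager, \emph{Perturbations of Jordan matrices}, J. Approx. Theory \textbf{156}, 82--94 (2009).

\bibitem{KP} S.~Kwapie\'n and A.~Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34}, 43--68 (1970).

\bibitem{MZ} J.~Marcinkiewicz and A.~Zygmund, \emph{Sur les fonctions ind\'ependantes}, Fund. Math. \textbf{29}, 60--90 (1937).

\bibitem{OW} S.~O'Rourke and P.~M.~Wood, \emph{Quantitative results for banded Toeplitz matrices subject to random and deterministic perturbations}, arXiv:2106.04785 (2021).

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. \textbf{218}, 600--633 (2008).

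\bibitem{SV} J.~Sj\"ostrand and M.~Vogel, \emph{Toeplitz band matrices with small random perturbations}, Indag. Math. \textbf{32}(1), 275--322 (2021).

\bibitem{TE} L.~N.~Trefethen and M.~Embree, \emph{Spectra and Pseudospectra}, Princeton University Press (2005).

\end{thebibliography}

\end{document}
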